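\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Pone}{{\mathbb P}^1}
\newcommand{\Teich}{{\mathcal T}}
\newcommand{\Tbar}{\overline{\mathcal T}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Madm}{\overline{\mathcal M}{}^{\,\mathrm{adm}}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\nodes}{{\mathfrak n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\MCG}{\operatorname{Mod}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
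\numberwithin{equation}{section}

\begin{document}

\title{Moduli of bordered Riemann surfaces from the crossings of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The associahedron is cut out of a cube by the $u$-equations, which record only how the diagonals of a polygon cross. The same equations can be written for the arcs of any marked bordered surface, where they form an infinite system of infinite products. We solve this system in every genus. Its nonnegative solutions are exactly the hyperbolic structures on the surface together with an explicit class of nodal degenerations. For surfaces without punctures, its convergent complex solutions are the pointed Schottky groups of Hausdorff dimension less than one, and its convergent $p$-adic solutions are the uniformizations of pointed Mumford curves.
\end{abstract}

\maketitle

\section{Overview}

The compactified moduli space of a disk with $m$ points on its boundary is the associahedron, and it has a description in which no conformal geometry appears. Attach a variable $u_X\ge 0$ to each diagonal $X$ of an $m$-gon, let $i(X,Y)$ count crossings, and impose the \emph{$u$-equations}
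\begin{equation}\label{e:u}
u_X+\prod_Y u_Y^{\,i(X,Y)}=1 \qquad\text{for all } X.
\end{equation}
These go back to Koba and Nielsen \cite{kn}, and underlie Brown's work on periods in genus zero \cite{br}. Devadoss, Heath and Vipismakul \cite{dhv} sought a combinatorial understanding of Liu's compactified moduli spaces \cite{liu} for arbitrary bordered surfaces. They found that the only polytopes among them are associahedra, cyclohedra and halohedra.

We show that the equations, unlike the polytopes, persist for every surface. Let $X$ run over all homotopy classes of arcs, including those that cross themselves. Our main result is that every nonnegative solution of \eqref{e:u} has the form $u_X=\tanh^2(\ell_X/2)$, where $\ell_X$ is the length of $X$ in a hyperbolic structure, possibly nodal. We determine which nodal surfaces occur. When each boundary circle carries a marked point, the solution set modulo the mapping class group is homeomorphic to Liu's space with the moduli of boundaryless components forgotten. Thus the crossing numbers of arcs alone determine the moduli space and its degenerations. Over $\C$ and over $p$-adic fields, the same equations produce Schottky uniformizations of curves having the type of the complex double.

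Three lines of earlier work meet here. The first comes from scattering amplitudes, where systems such as \eqref{e:u} are called \emph{binary geometries} \cite{ahlt}, and where their surface version is a basis of the curve integral formalism \cite{afspt,acdfh}. It is asserted in \cite[Section 2]{acdfh} that the equations of a surface define its Teichm\"uller space and a compactification of it. Explicit solutions are given there, with a full account deferred. So the existence of geometric solutions is not new; our contribution is that there are no others, together with the identification of the boundary. To our knowledge, results of this kind were available only for finite systems, namely for Dynkin types \cite{ahl} and for certain algebras of finite representation type \cite{afpst}. The second line is the theory of geodesic currents. Bonahon \cite{bo} recognizes hyperbolic structures by a cross-ratio relation imposed on every box of geodesics. The system \eqref{e:u} imposes that relation only on the smallest boxes, and the others have to be recovered. The third is the study of orthospectrum identities, begun by Basmajian \cite{ba} and Bridgeman \cite{bri}. Their decompositions explain why hyperbolic structures give solutions. He \cite{he} discovered the threshold of Hausdorff dimension one for the complex Basmajian identity, and He and Wu \cite{hw} gave a non-Archimedean version of the identity.

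Section~\ref{s:defns} sets up the equations. Section~\ref{s:moduli} recalls the moduli spaces, works through examples and states the main theorem. Section~\ref{s:polygons} solves the equations for polygons with infinitely many sides, which is the analytic heart of the paper. Section~\ref{s:pieces} reconstructs a nodal surface from an arbitrary nonnegative solution and completes the proof. Complex, real and $p$-adic solutions are classified in Section~\ref{s:fields}.

\section{Definitions}\label{s:defns}

\subsection{}
Start with a compact connected oriented surface of genus $g$ having $h\ge1$ boundary circles. Let $\Sigma$ be the result of deleting $n$ interior points, the \emph{punctures}, and $m$ boundary points, the \emph{marked points}. We assume $\Sigma$ is stable, that is, $4g+2h+2n+m>4$. A boundary circle with no marked points is called a \emph{hole}. By a \emph{hyperbolic structure} we mean a complete hyperbolic metric of finite area with geodesic boundary, so that punctures are cusps and marked points are spikes. Put $\Gamma=\pi_1(\Sigma)$.

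\begin{defn}
A \emph{side} of $\Sigma$ is a boundary component of its universal cover. The set $G$ of sides is countable, and carries a $\Gamma$-invariant cyclic order.
\end{defn}

A hyperbolic structure exhibits the universal cover as the hyperbolic plane with one open half-plane removed for each side $a$. This half-plane faces an open interval $I_a\subset\Pone(\R)$, the \emph{gap} of $a$. What remains of the circle is the limit set of $\Gamma$ together with the lifts of the marked points. Since $\Gamma$ is finitely generated and of the second kind, \emph{the gaps have full Lebesgue measure} \cite{be}. Two sides are neighbors in the cyclic order exactly when they meet at a marked point.

We write cross-ratios as
\begin{equation}\label{e:cr}
\la p,q,r,s\ra=\frac{(q-r)(p-s)}{(p-r)(q-s)},\qquad\text{so that}\quad \la p,q,r,s\ra+\la q,r,s,p\ra=1 .
\end{equation}
Let $\lambda=ds\,dt/(s-t)^2$ be the Liouville measure. If $I=(p,q)$ and $J=(r,s)$ are disjoint intervals, and the geodesics over them are at distance $\ell$, then
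\begin{equation}\label{e:liouville}
e^{-\lambda(I\times J)}=\la p,q,r,s\ra=\tanh^2(\ell/2).
\end{equation}
In particular, $\lambda(I\times J)=\infty$ when the intervals share an endpoint.

\subsection{}
It is useful to separate the cyclic order from the surface.

\begin{defn}
A \emph{polygon} is a countable cyclically ordered set $Q$ with at least three elements. A \emph{chord} is a pair $ab$ of distinct elements that are not neighbors. Two pairs \emph{cross} if their four elements are distinct and alternate in the cyclic order. A \emph{cut} is a place at which $Q$ can be opened, that is, a linear order on $Q$ inducing the cyclic order.
\end{defn}

The cuts are cyclically ordered, and form a compact space under pointwise convergence of orders. Those just before and just after $a\in Q$ are denoted $a^-$ and $a^+$. For distinct cuts $p,q$, let $[p,q]\subset Q$ be the nonempty set of elements passed in going from $p$ to $q$. A \emph{box} is a set of chords $[p,q]\times[r,s]$, where $p,q,r,s$ are distinct cuts in cyclic order. All members of a box cross one common chord, namely any member of $[q,r]\times[s,p]$. A hyperbolic structure on $\Sigma$ identifies the cuts of $G$ with the points of the circle outside the gaps.

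\begin{defn}
An \emph{arc} of $\Sigma$ is a $\Gamma$-orbit of chords of $G$. For arcs $X$ and $Y$, the number $i(X,Y)$ counts the chords in $Y$ that cross a given chord in $X$.
\end{defn}

Arcs are thus the essential homotopy classes of paths with both ends on the boundary, and they need not be simple. The number $i(X,Y)$ is the geometric intersection number, with $i(X,X)$ equal to twice the number of double points. A solution of \eqref{e:u} is the same thing as a $\Gamma$-invariant solution of
\begin{equation}\label{e:lift}
u_{ab}+\prod_{cd\text{ crosses }ab}u_{cd}=1\qquad\text{for all chords } ab
\end{equation}
on the polygon $G$. Let $\U$ be the set of solutions with all $u_X\ge0$, in the product topology. Their coordinates lie in $[0,1]$, and a product is allowed to diverge to $0$.

\section{The moduli space}\label{s:moduli}

\subsection{}
We recall the compactification, referring to \cite{ab} and \cite[Section 4]{liu} for details. A \emph{loop} is a simple closed curve that bounds neither a disk nor a once-punctured disk. As in \cite{dhv}, a loop parallel to a hole is a \emph{$1$-loop}, and any other is a \emph{$2$-loop}. We identify a $1$-loop with its hole.

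\begin{defn}
A \emph{nodal surface} $Z$ is a system $\nodes$ of disjoint, pairwise nonhomotopic simple arcs and loops, together with a hyperbolic structure on each component of $\Sigma\setminus\nodes$, up to isotopy. Each arc of $\nodes$ gives two new spikes and each $2$-loop two new cusps. A hole in $\nodes$ becomes a cusp, and is said to be \emph{collapsed}.
\end{defn}

Nodal surfaces form the augmented Teichm\"uller space $\Tbar$, and those with $\nodes$ empty form the Teichm\"uller space $\Teich$. Let $\MCG$ be the group of mapping classes fixing each puncture, marked point and boundary circle. The quotient $\Mbar=\Tbar/\MCG$ is the compact space denoted $\Mbar_{(g,h)(n,\mathbf m)}$ in \cite{dhv}.

The \emph{length} $\ell_X(Z)$ of an arc is $0$ if $X\in\nodes$, and is $\infty$ if $X$ crosses $\nodes$ or ends on a collapsed hole. Otherwise $X$ is an arc of one component, and $\ell_X(Z)$ is the distance between the two sides that it joins. This is half the length of a closed curve on the double, so $\ell_X\colon\Tbar\to[0,\infty]$ is continuous. Define
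\[
u_X(Z)=\tanh^2\big(\ell_X(Z)/2\big)\in[0,1].
\]

\begin{defn}
A component of $Z$ is \emph{open} if it has nonempty boundary, and \emph{closed} otherwise. We call $Z$ \emph{admissible} if no collapsed hole is a cusp of a closed component. Write $Z\sim Z'$ when $Z$ and $Z'$ have the same open components, as subsurfaces of $\Sigma$ with hyperbolic structures.
\end{defn}

Admissible surfaces form an open subset $\Madm$ of $\Mbar$, which is all of $\Mbar$ if there are no holes. Each class of $\sim$ in it is parametrized by a product of Deligne--Mumford spaces.

\subsection{}
Some small cases show how the different degenerations appear in the equations.

\begin{exmp}
A disk with five marked points has five arcs. Suitably indexed modulo $5$, their equations read $u_k+u_{k-1}u_{k+1}=1$. The nonnegative solutions form a curved pentagon, with edges $u_k=0$.
\end{exmp}

\begin{exmp}
Take an annulus with one marked point, and let its hole have length $-\log t$. There is one arc $X$ running to the hole. For each $k\ge2$ there is an arc $Y_k$ that winds around the hole, with $i(X,Y_k)=k-1$. Formula \eqref{e:liouville} gives
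\[
u_X=t,\qquad u_{Y_k}=\frac{(1-t^{k-1})(1-t^{k+1})}{(1-t^k)^2},
\]
and the equation of $X$ is a telescoping product. At $t=0$ the arc $X$ is contracted. At $t=1$ the hole is collapsed and $u_{Y_k}=1-k^{-2}$. No variable vanishes there, yet the equation of $X$ still holds, because $\prod(1-k^{-2})^{k-1}$ diverges to $0$.
\end{exmp}

\begin{exmp}
For a sphere with three holes, $\Mbar$ is the three-dimensional associahedron \cite{dhv}. At one vertex all three holes are collapsed. Every $u_X$ equals $1$ there, so the equations fail. This vertex is the only point that is not admissible.
\end{exmp}

\subsection{}
The following theorem describes all nonnegative solutions for all surfaces.

\begin{thm}\label{t:main}
Let $\Sigma$ be any stable marked bordered surface.
\begin{enumerate}
\item If $Z$ is admissible, then $u(Z)$ satisfies the $u$-equations.
\item Every nonnegative solution of the $u$-equations is $u(Z)$ for an admissible $Z$, which is unique up to $\sim$.
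\item The map $u$ is a homeomorphism from $\Teich$ onto the set of solutions with $0<u_X<1$ for all $X$, and it induces a homeomorphism
\[
\Madm/\!\sim\ \longrightarrow\ \U/\MCG .
\]
\end{enumerate}
\end{thm}

\noindent
The three parts are proved in Propositions~\ref{p:exist}, \ref{p:converse} and~\ref{p:top}. In the three polytopal families of \cite{dhv}, the group $\MCG$ is trivial and closed components do not occur, so we obtain equations for each of them.

\begin{cor}
For a disk, a once-punctured disk, and an annulus with marked points on one circle only, $\U$ is homeomorphic to $\Mbar$. These spaces are the associahedra, the cyclohedra and the halohedra, respectively.
\end{cor}

\begin{rem}
The obstruction to polytopality found in \cite{dhv} is the presence of $2$-loops. The equations have no variables for loops, but detect their contraction through the divergence of products. They do not detect the moduli of closed components. In general, therefore, the space they define is a proper quotient of $\Madm$.
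\end{rem}

\begin{rem}
The physics literature also uses curves that spiral around punctures. We do not treat that variant. Here arcs end on holes, and never at punctures.
\end{rem}

\section{Infinite Polygons}\label{s:polygons}

\subsection{}
In this section $\K$ is either $\C$ or a non-Archimedean local field. Over $\C$, \emph{summable} means absolutely summable. In the non-Archimedean case it means tending to zero, and every sum of absolute values below is to be read as a maximum.

\begin{defn}
A \emph{convergent solution} on a polygon $Q$ is a solution of \eqref{e:lift} with values in $\K\setminus\{0\}$ such that, for each chord $ab$, the family $u_{cd}-1$ over the chords $cd$ crossing $ab$ is summable.
\end{defn}

For such a solution the product of $u$ over any box converges and is nonzero. A solution with values in $(0,1)$ is automatically convergent, since its products are positive.

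\begin{thm}\label{t:polygon}
Let $u$ be a convergent solution on a polygon $Q$. There is an injective map $z$ from the cuts of $Q$ to $\Pone(\K)$, unique up to $\PGL_2(\K)$, such that for every box
\begin{equation}\label{e:box}
\prod_{a\in[p,q],\ c\in[r,s]}u_{ac}=\la z(p),z(q),z(r),z(s)\ra .
\end{equation}
The map $z$ is continuous, and the chordal distances between $z(a^-)$ and $z(a^+)$ are summable over $a\in Q$. If $u$ takes values in $(0,1)$, then $z$ can be chosen real and order preserving, and the intervals $(z(a^-),z(a^+))$ have full measure in $\Pone(\R)$.
\end{thm}

For a finite polygon this can be proved by induction, passing from each element to its neighbor. In general an element has no neighbor; for a compact surface the order on $G$ is dense. We shall turn the equations into a bilinear relation, of the kind that governs frieze patterns \cite{cox}, and replace induction by a Gronwall estimate.

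\subsection{}
The theorem is trivial for triangles, so let $|Q|\ge4$. Fix $b\in Q$. The set $L=Q\setminus\{b\}$ is linearly ordered, and so are the cuts, from $b^+$ up to $b^-$. Call all other cuts \emph{proper}. Define $z$, up to a constant factor, by
\begin{equation}\label{e:z}
\frac{z(p)}{z(q)}=\prod_{a\in[p,q]}u_{ab}\quad\text{for proper } p<q,\qquad z(b^+)=0,\quad z(b^-)=\infty .
\end{equation}
For any cuts $p<q$, put
\[
\tau(p,q)=\prod_{a<p,\ c>q}u_{ac}\neq 0,
\]
where $a$ and $c$ range over $L$. The equation of the chord $ab$ says
\begin{equation}\label{e:diag}
\tau(a^-,a^+)=1-z(a^-)/z(a^+).
\end{equation}
This also holds when $a$ is a neighbor of $b$, since then both sides are $1$. Our aim is to extend \eqref{e:diag} to all pairs of cuts. Set
\[
\alpha_a=z(a^+)-z(a^-),\qquad \beta_c=1/z(c^-)-1/z(c^+),
\]
for $a$ not last and $c$ not first in $L$. By \eqref{e:diag} these numbers are nonzero.

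\begin{lem}\label{l:bilinear}
If $a<c$ are not neighbors in $L$, then
\[
\tau(a^-,c^-)\,\tau(a^+,c^+)-\tau(a^+,c^-)\,\tau(a^-,c^+)=\alpha_a\beta_c .
\]
\end{lem}

\begin{proof}
A chord crossing $ac$ has one end strictly between $a$ and $c$. Its other end is $b$, or precedes $a$, or follows $c$. Grouping the factors accordingly and using \eqref{e:diag}, the equation of $ac$ becomes
\begin{equation}\label{e:oneminus}
1-u_{ac}=\frac{z(a^+)}{z(c^-)}\cdot\frac{\tau(a^-,a^+)}{\tau(a^-,c^-)}\cdot\frac{\tau(c^-,c^+)}{\tau(a^+,c^+)}
=\frac{\alpha_a\beta_c}{\tau(a^-,c^-)\,\tau(a^+,c^+)} .
\end{equation}
On the other hand, the definition of $\tau$ gives
\[
u_{ac}=\frac{\tau(a^+,c^-)\,\tau(a^-,c^+)}{\tau(a^-,c^-)\,\tau(a^+,c^+)}.
\]
Adding the two identities proves the lemma.
\end{proof}

A \emph{jump function} on a closed interval of cuts is a function of the form $f(p)=f_0+\sum_{a<p}w_a$, where $a$ ranges over the elements inside the interval and $w$ is summable. Thus $f_0$ is the initial value, and $w_a=f(a^+)-f(a^-)$ is the jump at $a$. Put $\|f\|=|f_0|+\sum|w_a|$. The product of two step functions $\mathbf 1_{a<p}$ is one of the two, so jump functions form a Banach algebra. In particular, if $v_a-1$ is summable, then
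\[
\prod_{a<p}v_a=\prod_a\big(1+(v_a-1)\mathbf 1_{a<p}\big)
\]
is a jump function of norm at most $\prod(1+|v_a-1|)$. The same applies with the order reversed.

It follows that $z$ and $1/z$ are jump functions between any two proper cuts. For proper $p<q$, equation \eqref{e:oneminus} shows that $\alpha$ is summable over $a<p$ and that $\beta$ is summable over $c>q$. We may therefore define
\[
A(p)=\sum_{a<p}\alpha_a\quad(p\ne b^-),\qquad B(q)=\sum_{c>q}\beta_c\quad(q\neq b^+).
\]

\begin{lem}\label{l:gronwall}
For all proper cuts $p<q$, we have $\tau(p,q)=1-A(p)B(q)$.
\end{lem}

\begin{proof}
Fix proper cuts $p_0<q_0$, and work with jump functions on the cuts $p\le p_0$. For $q\ge q_0$ write $\tau_q=\tau(\,\cdot\,,q)$. All these functions are products over subsets of one box. Hence $\tau_q$ and $1/\tau_q$ are jump functions, with norms bounded by a constant $M$ independent of $q$. The error
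\[
E_q=\tau_q-1+B(q)A
\]
is then bounded in norm as well. For $c>q_0$ let $y_c=(\tau_{c^+}-\tau_{c^-})/\beta_c$. Since $\tau(p,q)$ is also a jump function of $q$, with final value $1$,
\begin{equation}\label{e:error}
E_q=-\sum_{c>q}\beta_c\,(y_c-A).
\end{equation}

Consider the Wronskian $W_a(f,f')=f(a^-)f'(a^+)-f(a^+)f'(a^-)$ of two jump functions, for $a<p_0$. Lemma~\ref{l:bilinear} says that $W_a(\tau_{c^+},y_c)=\alpha_a$. Also $W_a(1,A)=\alpha_a$ and $W_a(A,A)=0$. Therefore
\[
W_a(\tau_{c^+},\,y_c-A)=-W_a(E_{c^+},A).
\]
The jump function $(y_c-A)/\tau_{c^+}$ has initial value $0$, and its jump at $a$ is the left side divided by $\tau_{c^+}(a^-)\tau_{c^+}(a^+)$. Since $\sum_a|W_a(f,f')|\le2\|f\|\|f'\|$, we obtain
\[
\|y_c-A\|\le C\,\|E_{c^+}\|,\qquad C=2M^3\|A\| .
\]
By \eqref{e:error}, then, $\|E_q\|\le C\sum_{c>q}|\beta_c|\,\|E_{c^+}\|$. Iterating $k$ times gives
\[
\|E_q\|\le C^k\,\sup_{q'}\|E_{q'}\|\sum_{q<c_1<\dots<c_k}|\beta_{c_1}\cdots\beta_{c_k}| .
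\]
Over $\C$ the last sum is at most $(\sum_{c>q_0}|\beta_c|)^k/k!$. In the non-Archimedean case the $c_j$ are distinct and $\beta_c\to0$. Either way the bound tends to $0$, so $E_q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:polygon}]
Comparing jumps, we have $A=z-z_0$ and $B=1/z-w_0$ on proper cuts, for constants $z_0$ and $w_0$. Let $a$ be neither first nor last in $L$. Lemma~\ref{l:gronwall} and \eqref{e:diag} give $A(a^-)B(a^+)=z(a^-)/z(a^+)$, which rearranges to
\begin{equation}\label{e:const}
z_0=-w_0\,z(a^+)A(a^-).
\end{equation}
If $L$ has a first element, then $z_0=0$ because $z(b^+)=0$. If not, let $a$ tend to $b^+$ in \eqref{e:const}. Then $A(a^-)\to0$ and $z(a^+)\to z_0$, so again $z_0=0$. Now \eqref{e:const} forces $w_0=0$. Hence
\[
\tau(p,q)=1-z(p)/z(q)\qquad\text{for all cuts } p<q,
\]
the improper cases being trivial. As $\tau\ne0$, the map $z$ is injective.

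For $p<q<r<s$, the left side of \eqref{e:box} equals $\tau(q,r)\tau(p,s)/\big(\tau(p,r)\tau(q,s)\big)$, and this is the required cross-ratio. If one of the two intervals of a box contains $b$, split that interval into $\{b\}$ and the parts before and after $b$. Formula \eqref{e:box} holds for each part, by \eqref{e:z} and the case just treated, and the cross-ratios multiply. So \eqref{e:box} always holds. It determines all cross-ratios of $z$, which gives uniqueness.

Finally, $z=A$ is a jump function up to any proper cut, and $1/z=B$ is one from any proper cut onward. This gives continuity and summability. If $0<u<1$, we can take $z$ positive and increasing on proper cuts. Then $z=A$ and $1/z=B$ say that the intervals $(z(a^-),z(a^+))$, for $a\in L$, fill $(0,\infty)$ up to a null set. The interval of $b$ is the negative axis.
\end{proof}

\section{Nodal Surfaces from Solutions}\label{s:pieces}

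\subsection{}\label{s:dual}
For topological arguments it is convenient to have a model in which sides are points. Let $\Sigma^*$ be the surface obtained by contracting each component of $\partial\Sigma$ to an ideal point and opening each marked point into a boundary edge. Holes become cusps of $\Sigma^*$, and the other components of $\partial\Sigma$ become spikes. Fix any hyperbolic structure on $\Sigma^*$. Then $G$ is a subset of the circle at infinity, each pair $ab$ is a geodesic, and two pairs cross exactly when their geodesics do. Pairs of neighbors are the boundary geodesics of the universal cover.

Given a system $\nodes$, draw its arcs and $2$-loops as geodesics of $\Sigma^*$. Their lifts divide the universal cover into convex \emph{regions}, each lying over a component of $\Sigma\setminus\nodes$. A point of $G$ in the closure of a region $R$ is a spike or a cusp of $R$. Let $Q_R$ be the set of these points, with collapsed holes omitted. Then $Q_R$ is the polygon of sides of the corresponding component. The system is admissible exactly when the regions over closed components have no point of $G$ in their closures.

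Let $\Gamma_R$ be the stabilizer of $R$. Since $R/\Gamma_R$ has finite area, the ideal boundary of $R$ consists of its spikes and the limit set of $\Gamma_R$. Thus a nonempty $\Gamma_R$-invariant set of ideal points of $R$ that includes all spikes is dense in the ideal boundary. In particular, $R$ is the closed convex hull of $Q_R$ whenever $Q_R$ is nonempty, and a region with one point of $G$ in its closure has at least three.

We use additive notation. For values $u_{ab}\in[0,1]$, set $u_{ab}=0$ on neighbors and put
\[
x_{ab}=-\log u_{ab},\qquad \varphi_{ab}=\sum_{cd\text{ crosses }ab}x_{cd}.
\]
The $u$-equations say that $e^{-x_{ab}}+e^{-\varphi_{ab}}=1$ for all pairs of distinct sides.

\begin{prop}\label{p:exist}
If $Z$ is admissible, then $u(Z)\in\U$.
\end{prop}

\begin{proof}
For a pair in $Q_R$ we have $x_{ab}=\lambda(I_a\times I_b)$ by \eqref{e:liouville}, where the gaps are those of the corresponding component of $Z$. For a pair lying in no $Q_R$ we have $x_{ab}=0$.

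Suppose $a,b\in Q_R$. Geodesics in different regions do not cross, so only pairs in $Q_R$ contribute to $\varphi_{ab}$. If $a$ and $b$ are neighbors in $Q_R$, then $x_{ab}=\infty$ and $\varphi_{ab}=0$. Otherwise let $J$ and $J'$ be the two intervals between $I_a$ and $I_b$. Since the gaps have full measure, $\varphi_{ab}=\lambda(J\times J')$, and the equation is \eqref{e:cr}.

Suppose instead that $ab$ lies in no $Q_R$; we need $\varphi_{ab}=\infty$. Near its end $a$, the geodesic $ab$ runs through the interior of a single region $R$. By admissibility $R$ lies over an open component, so it is the convex hull of $Q_R$. Hence $Q_R$ has points on both sides of $ab$. The gaps of these two sets of points fill two intervals $J$ and $J'$, up to null sets. At least one of $a,b$ is missing from $Q_R$, so $J$ and $J'$ share an endpoint. Thus $\varphi_{ab}\ge\lambda(J\times J')=\infty$.
\end{proof}

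\subsection{}
Now let $u\in\U$ be arbitrary. We first locate the components of the nodal surface that it should come from.

\begin{defn}
A pair $ab$ is \emph{linked} if $x_{ab}>0$, or equivalently if $\varphi_{ab}<\infty$. It is a \emph{wall} if $x_{ab}=\infty$, or equivalently if it crosses no linked pair. A \emph{piece} is a maximal pairwise linked subset of $G$ with at least three elements.
\end{defn}

Every pairwise linked set with at least three elements lies in a piece. Property (1) below is the one that defines the Ptolemy diagrams of Holm, J{\o}rgensen and Rubey \cite{hjr}.

\begin{lem}\label{l:pieces}
Linked pairs and pieces have the following properties.
\begin{enumerate}
\item If two linked pairs cross, their four ends are pairwise linked.
\item A linked pair that crosses a pair of a piece $Q$ lies in $Q$.
\item Neighbors in a piece $Q$ form walls, and $u$ restricts to a solution on the polygon $Q$ with values in $(0,1)$.
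\item Distinct pieces share at most two elements, and their convex hulls have disjoint interiors.
\end{enumerate}
\end{lem}

\begin{proof}
If $ab$ crosses $cd$, then every pair crossing $ac$ crosses $ab$ or $cd$. So $\varphi_{ac}\le\varphi_{ab}+\varphi_{cd}$, which gives (1). For (2), let $cd$ be the linked pair. Any $e\in Q\setminus\{c,d\}$ is separated by $cd$ from some other element of $Q$. By (1) it is linked to $c$ and $d$, and maximality gives $c,d\in Q$.

By (2), only pairs in $Q$ contribute to $\varphi_{ab}$ when $a,b\in Q$. Neighbors in $Q$ therefore have $\varphi=0$. A chord of $Q$ is linked and crosses a linked pair, so it has $0<\varphi<\infty$. This proves (3).

Suppose that pieces $Q$ and $Q'$ share three elements. Any further element of $Q'$ is separated from one of the three by the other two, so it lies in $Q$ by (2). Thus $Q=Q'$. If the hulls have a common interior point, then an ideal triangle of $Q$ overlaps one of $Q'$. These triangles coincide or have crossing edges. In the latter case (2) shows that the four ends belong to both pieces. Either way $Q=Q'$.
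\end{proof}

\begin{lem}\label{l:system}
There is an admissible system $\nodes$ for which the pieces of $u$ are exactly the nonempty sets $Q_R$. Every linked pair lies in a piece.
\end{lem}

\begin{proof}
Let $C_Q$ be the closed convex hull of a piece $Q$, and let $\Gamma_Q$ be its stabilizer. The group $\Gamma$ permutes the pieces, so by Lemma~\ref{l:pieces}(4) the interior of $C_Q/\Gamma_Q$ embeds in $\Sigma^*$. Hence $C_Q/\Gamma_Q$ is a complete hyperbolic surface of finite area with geodesic boundary. Its double has finite type, so each boundary geodesic is closed or runs between two spikes. A spike of $C_Q$ is an isolated point of the closure of $Q$, and so belongs to $Q$. It follows that each boundary geodesic of $C_Q$ either covers a closed geodesic of $\Sigma^*$, or joins neighbors of $Q$ and is a wall.

Boundary geodesics of the sets $C_Q$ cannot cross one another, because the interiors are disjoint. A wall crosses no linked pair, so it neither crosses another wall nor enters the interior of any $C_Q$. Let $\nodes$ consist of
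\begin{itemize}
\item the arcs whose chords are walls;
\item the closed geodesics covered by boundary geodesics of the sets $C_Q$;
\item the holes having a lift that is a cusp of some $C_Q$ but is not in $Q$.
\end{itemize}
These are disjoint, simple and pairwise nonhomotopic, and hence finite in number. Each $C_Q$ is a region $R$ of $\nodes$, and $Q_R=Q$.

Let $R$ be any other region, and suppose that its closure contains a point of $G$. Then it contains three such points $a,b,c$. A linked pair that is not a wall crosses another linked pair, and so lies in a piece by Lemma~\ref{l:pieces}(1). Thus no linked pair meets the interior of $R$, and none crosses $ab$, $bc$ or $ac$. These three pairs are therefore walls, and in particular are linked. So $a,b,c$ lie in a piece whose hull overlaps $R$, a contradiction.

The other regions thus lie over closed components, and $\nodes$ is admissible. A wall borders some region, which must now be one of the $C_Q$. So walls lie in pieces too.
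\end{proof}

\begin{prop}\label{p:converse}
Every $u\in\U$ equals $u(Z)$ for an admissible $Z$, unique up to $\sim$.
\end{prop}

\begin{proof}
Take $\nodes$ from Lemma~\ref{l:system}. Let $\Sigma'$ be an open component, with polygon of sides $Q$ and fundamental group $\Gamma_Q$. By Lemma~\ref{l:pieces}(3) and Theorem~\ref{t:polygon}, there is an order preserving map $z$ from the cuts of $Q$ to $\Pone(\R)$ satisfying \eqref{e:box}. Since $u$ is invariant and $z$ is unique up to $\PSL_2(\R)$, the map $z$ is equivariant for a homomorphism $\rho\colon\Gamma_Q\to\PSL_2(\R)$.

Choose a reference hyperbolic structure on $\Sigma'$, so that $z$ is defined on the complement of its gaps. We extend $z$ equivariantly by homeomorphisms from each gap $I_a$ to $(z(a^-),z(a^+))$. There is something to check only when $a$ covers a hole, with stabilizer generated by $\gamma$. In that case $\rho(\gamma)$ fixes $z(a^\pm)$ and moves the images of the other cuts in the same direction as $\gamma$ does. So $\rho(\gamma)$ is hyperbolic, and its action on the new interval is conjugate to that of $\gamma$ on $I_a$. Both families of intervals are dense, so the extension is a homeomorphism of the circle.

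Its Douady--Earle extension \cite{de} is an equivariant homeomorphism of the closed disk. Hence $\rho$ is discrete and faithful, preserves the types of elements, and has a quotient homeomorphic to that of the reference group. Remove the half-planes over the intervals $(z(a^-),z(a^+))$. What remains is the convex hull of the limit set and of finitely many orbits of marked points. Its quotient has finite area, and is a hyperbolic structure on $\Sigma'$ with these intervals as gaps.

Do this for every open component, and choose any structures on the closed ones. The resulting $Z$ satisfies $u(Z)=u$ on each piece, by \eqref{e:liouville} and \eqref{e:box}. On all other pairs both sides equal $1$.

For uniqueness, let $Z$ be any admissible surface. The linked pairs of $u(Z)$ are the pairs within the sets $Q_R$. No lift of $\nodes$ can separate two elements of a pairwise linked set, and such a set contains no collapsed hole. So the pieces of $u(Z)$ are exactly the nonempty sets $Q_R$, and they determine the open components as subsurfaces. The gaps of an open component satisfy \eqref{e:box}, since they have full measure. By Theorem~\ref{t:polygon} they too are determined. Conversely, $u(Z)$ depends only on the open components.
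\end{proof}

\subsection{}
It remains to compare topologies.

\begin{prop}\label{p:top}
The two maps in Theorem~\ref{t:main}(3) are homeomorphisms.
\end{prop}

\begin{proof}
All $u_X$ lie in $(0,1)$ exactly when $G$ is itself a piece, which means that $\nodes$ is empty. So both maps are continuous bijections. To treat their inverses, suppose that $u(Z_j)\to u(Z)$, with all surfaces admissible.

Let $Q$ be a piece of $u(Z)$, and fix distinct $a,b,c\in Q$. For large $j$ these lie in a unique piece $Q_j$ of $u(Z_j)$, and so does any given finite subset of $Q$. Take a subset containing representatives of the $\Gamma_Q$-orbits in $Q$, along with the images of $a,b,c$ under generators of $\Gamma_Q$. By Lemma~\ref{l:pieces}(4), the group $\Gamma_Q$ then preserves $Q_j$, and $Q\subset Q_j$.

In the hyperboloid model each side $e\in Q_j$ has an outward unit normal $v_e$, and
\[
v_e\cdot v_f=-\cosh\ell_{ef}=-\frac{1+u_{ef}}{1-u_{ef}}\qquad(e\neq f).
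\]
These products converge for $e,f\in Q$. The vectors $v_a,v_b,v_c$ form a basis, also in the limit, since their Gram determinant is at most $-4$. After normalizing by isometries, therefore, each $v_e$ with $e\in Q$ converges to its value for $Z$, and so does the holonomy of $\Gamma_Q$. The holonomy of the doubled component is built from $\Gamma_Q$ and the reflections in the sides. Hence the lengths of all closed curves in the doubled open components converge, and the curves of $\nodes$ bordering these components have lengths tending to $0$. So the Fenchel--Nielsen coordinates on the open components converge. If $Z\in\Teich$, this says that $Z_j\to Z$.

In general, the rest of $\Sigma$ is a union of subsurfaces whose boundary lengths in $Z_j$ tend to $0$. By Bers' theorem \cite{ab,bu}, they have pants decompositions of bounded length. After passing to a subsequence and applying mapping classes supported on them, the $Z_j$ converge in $\Tbar$ to some $Z'\sim Z$. The same argument applies to every subsequence, so the images of the $Z_j$ converge to the image of $Z$ in $\Madm/\!\sim$. As $\U$ is metrizable, the map from $\U$ to $\Madm/\!\sim$ is continuous. It descends to the required inverse on $\U/\MCG$.
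\end{proof}

\section{Complex and $p$-adic Solutions}\label{s:fields}

\subsection{}
For a disk, the nonzero complex solutions of \eqref{e:u} form the moduli space $\mathcal M_{0,m}$ of the complex double \cite{br}. We close with the corresponding statement in higher genus. Assume that $\Sigma$ has no punctures. Then $\Gamma$ is free of rank $\hat g=2g+h-1$, the genus of the double. The space of cuts of $G$ consists of the boundary $\partial\Gamma$ and the lifts of the marked points. Fix one lift of each marked point, and let $\K$ be as in Section~\ref{s:polygons}.

\begin{defn}
A \emph{pointed Schottky representation} is an isomorphism $\rho$ from $\Gamma$ onto a Schottky subgroup of $\PGL_2(\K)$, together with $m$ points of $\Pone(\K)$ that lie outside the limit set and in distinct orbits.
\end{defn}

Such data uniformize a curve of genus $\hat g$ with $m$ marked points, which is a Mumford curve in the non-Archimedean case \cite{mu}.

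\begin{thm}\label{t:fields}
Let $\Sigma$ have no punctures.
\begin{enumerate}
\item The convergent complex solutions of the $u$-equations are in bijection with the conjugacy classes of pointed Schottky representations whose limit set has Hausdorff dimension less than $1$.
\item Over a non-Archimedean local field, the convergent solutions are in bijection with the conjugacy classes of all pointed Schottky representations.
\end{enumerate}
In both cases $u_{ab}=\la z(a^-),z(a^+),z(b^-),z(b^+)\ra$, where $z$ is the equivariant map from cuts to $\Pone(\K)$ given by the limit set and the $m$ orbits.
\end{thm}

\begin{proof}
The map $z$ of a pointed Schottky representation is injective. It is continuous, because $\rho(\gamma_k)w\to z(\xi)$ whenever $\gamma_k\to\xi\in\partial\Gamma$ and $w$ is outside the limit set.

Conversely, let $z$ be a continuous injection of the cuts, equivariant for some $\rho$. A nontrivial $\gamma\in\Gamma$ has distinct attracting and repelling fixed cuts, so $\rho(\gamma)$ is loxodromic. This makes $\rho$ Schottky if $\hat g\le1$. If $\hat g\ge2$, then $\Gamma$ acts properly on triples of distinct points of $\partial\Gamma$, so $\rho$ is discrete, with the Cantor set $z(\partial\Gamma)$ as its limit set. Again $\rho$ is Schottky \cite{ma,mu}. Pointed Schottky representations are thus the same as continuous equivariant injections $z$.

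By Theorem~\ref{t:polygon}, a convergent solution gives such a map, unique up to $\PGL_2(\K)$. Write $|a|$ for the chordal distance between $z(a^-)$ and $z(a^+)$; these numbers are summable. For $\K=\C$, let $o$ be the center of the ball model of hyperbolic space, and put $\delta_\gamma=e^{-\operatorname{dist}(o,\rho(\gamma)o)}$. The limit set of a Schottky group has dimension less than $1$ if and only if $\sum\delta_\gamma<\infty$ \cite{su}. The map $\rho(\gamma)$ multiplies chordal distances by at least $\delta_\gamma$, so $|\gamma a|\ge\delta_\gamma|a|$. If some side $a$ has trivial stabilizer, this gives $\sum\delta_\gamma<\infty$. Otherwise let $\eta$ generate the stabilizer of $a$. The points $\rho(\gamma\eta^k)o$ follow the geodesic from $z(\gamma a^-)$ to $z(\gamma a^+)$, at a fixed distance and with fixed spacing. If $D$ is the distance from $o$ to that geodesic, then
\[
\sum_k\delta_{\gamma\eta^k}=O(e^{-D})=O(|\gamma a|).
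\]
Summing over cosets again gives $\sum\delta_\gamma<\infty$.

It remains to show that every representation in the statement arises. We claim that the numbers $|a|$ are summable, and that $G$ has an exhaustion by finite sets $G_N$ such that
\begin{equation}\label{e:small}
\sum_J\operatorname{diam}z(J)\longrightarrow0\qquad(N\to\infty),
\end{equation}
where $J$ runs over the intervals of cuts between consecutive members of $G_N$. In the non-Archimedean case the sum is a maximum, and both claims follow from uniform continuity.

Over $\C$, cut $\Sigma$ along $\hat g$ disjoint arcs into a disk. Its lifts $\gamma P$ tile the universal cover, and the edge pairings generate $\Gamma$ freely. For each generator or inverse generator $\sigma$, let $J_\sigma$ be the compact interval of cuts beyond the arc $P\cap\sigma P$. Let $G_N$ consist of the sides meeting tiles $\gamma P$ of word length at most $N$. Each interval $J$ is then either a single marked point or a set $\gamma J_\sigma$, where $\gamma$ has length $N$ and $\gamma\sigma$ is reduced. The words $\gamma^{-1}$ that occur here do not begin with $\sigma$, so the points $\rho(\gamma)^{-1}o$ stay a definite Euclidean distance from $z(J_\sigma)$. The Poisson kernel formula for the derivative of $\rho(\gamma)$ gives
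\[
\operatorname{diam}z(\gamma J_\sigma)=O(\delta_\gamma).
\]
Each $\gamma J_\sigma$ encloses a bounded number of members of $G_{N+1}$. So both claims follow from $\sum\delta_\gamma<\infty$.

Now fix a box $[p,q]\times[r,s]$. Let $f$ be the composite of $z$ with a M\"obius map sending $z(r)$ to $0$ and $z(s)$ to $\infty$. On the cuts from $p$ to $q$, it is a Lipschitz function of $z$, bounded away from $0$ and $\infty$. Write $f(q)/f(p)$ as a telescoping product, with one factor $f(a^+)/f(a^-)$ for each $a\in G_N\cap[p,q]$, and one factor $1+O(\operatorname{diam}z(J))$ for each interval in between. By \eqref{e:small},
\[
\la z(p),z(q),z(r),z(s)\ra=\prod_{a\in[p,q]}\la z(a^-),z(a^+),z(r),z(s)\ra .
\]
Expand each factor in the same way over $c\in[r,s]$. With $u$ as in the statement, we have $|1-u_{ac}|=O(|a||c|)$ on the box, so the double product converges and \eqref{e:box} holds. The chords crossing $ab$ form the box $[a^+,b^-]\times[b^+,a^-]$, so \eqref{e:box} and \eqref{e:cr} give the equation of $ab$. Thus $u$ is a convergent solution, and it is $\Gamma$-invariant. The uniqueness in Theorem~\ref{t:polygon} shows that the two constructions are mutually inverse.
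\end{proof}

\begin{exmp}
For an annulus the limit set has two points, so the condition on dimension is vacuous. The convergent complex solutions of the halohedron equations therefore describe all pointed elliptic curves $\C^*/t^{\mathbb Z}$ with $0<|t|<1$, together with lifts of the marked points. With one marked point, they are given by the formulas in Section~\ref{s:moduli}.
\end{exmp}

\subsection{}
The real points of $\mathcal M_{0,m}$ are a union of open associahedra \cite{dev}. Theorem~\ref{t:fields} gives the counterpart of this picture for other surfaces.

\begin{cor}
The convergent real solutions for a surface without punctures correspond to all pointed Schottky representations in $\PGL_2(\R)$ with real marked points.
\end{cor}

\begin{proof}
For a real solution, the map $z$ of \eqref{e:z} is real, and hence so is $\rho$. Conversely, the orientation preserving part of a real Schottky group is a finitely generated Fuchsian group of the second kind. Its limit set has dimension less than $1$ by \cite{be}, so Theorem~\ref{t:fields} applies and gives a real solution.
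\end{proof}

Each such representation uniformizes a bordered surface, orientable or not, with fundamental group $\Gamma$ and $m$ marked points on its boundary. So the real solutions of the equations of $\Sigma$ are made up of the Teichm\"uller spaces of all these surfaces, and positivity singles out that of $\Sigma$ itself.

\end{document}
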